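\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\td}{td}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lV}{\mathsf{V}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lP}{\mathsf{P}}

\begin{document}

\title[Counting permutations by link type]{Counting permutations by link type and by Diaconis--Graham discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05A05; 05A15; 05A16; 57K10}


\begin{abstract}
Woo showed that the Diaconis--Graham inequality is an equality exactly for the permutations whose cycle diagram is an unlink. These had been counted by Cornwell and McNew, who asked how many permutations give any other link. We answer this question for every link. The generating function always lies in $\QQ(x,\sqrt{1-6x+x^2})$, and the order of growth of its coefficients can be read from the prime decomposition of the link. For knots we obtain a product formula. It proves the analogue for cycle diagrams of the knot entropy conjecture, including the predicted factorization of the constant. We also show that the permutations in $S_n$ missing the Diaconis--Graham bound by $2k$ have an algebraic generating function, and we count them asymptotically, uniformly for $k$ up to a small multiple of $n$.
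\end{abstract}

\maketitle

\section{Introduction}

Three classical statistics compare a permutation $w\in S_n$ with the identity. Its {\bf length} $\ell(w)$ counts the pairs $i<j$ with $w(i)>w(j)$. Its {\bf reflection length} is $\ell_T(w)=n-\cyc(w)$, where $\cyc(w)$ counts the cycles of $w$. Its {\bf total displacement} is $\td(w)=\sum_i|w(i)-i|$. Diaconis and Graham~\cite{DG} proved that the {\bf discrepancy}
$$\delta(w)=\td(w)-\ell(w)-\ell_T(w)$$
is never negative. It is always even, and $w$ is {\bf shallow} when it is zero.

Cornwell and McNew~\cite{CM} attached an oriented link $L(w)$ to $w$. For each $i$, draw an {\bf arc} from $(i,i)$ vertically to $(i,w(i))$ and then horizontally to $(w(i),w(i))$. Let vertical segments pass over horizontal ones, and draw each fixed point as a small circle. The result is the {\bf cycle diagram} of $w$; see Figure~\ref{fig:trefoil}. Write $a_n(L)$ for the number of $w\in S_n$ with $L(w)=L$, and say that $L$ {\bf occurs} if this is nonzero for some $n$. For the unknot $0_1$, Cornwell and McNew showed that $\sum_{n\geq2}a_n(0_1)x^{n-1}$ is the Schr\"oder series
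$$S(x)=\tfrac12\left(1-x-\sqrt{1-6x+x^2}\right)=x+2x^2+6x^3+22x^4+90x^5+\cdots.$$
They also counted the unlinks, and they asked which links occur and how many times each one does.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.5]
\draw[dotted] (0.5,0.5)--(5.5,5.5);
\foreach \a/\b in {1/3,2/4,3/5,4/1,5/2} {\draw (\a,\b)--(\b,\b);}
\foreach \a/\b in {1/3,2/4,3/5,4/1,5/2} {
 \draw[white,line width=4pt,shorten <=3pt,shorten >=3pt] (\a,\a)--(\a,\b);
 \draw (\a,\a)--(\a,\b);
 \fill (\a,\b) circle (0.12);}
\end{tikzpicture}
\caption{\label{fig:trefoil}The cycle diagram of $34512$ is a trefoil.}
\end{figure}

Woo~\cite{Woo} proved that $w$ is shallow exactly when $L(w)$ is an unlink. He deduced that the generating function $G(x)$ of shallow permutations is a root of
$$x^2G^3+(x^2-3x+1)G^2+(3x-2)G+1=0.$$
Cornwell and McNew~\cite{CM2} then expressed $\delta(w)$ for every $w$ through the Euler characteristic of $L(w)$. To our knowledge, no link other than an unlink, and no positive value of the discrepancy, has been counted. We treat all of them.

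Let $e(L)$ be the number of nonsplit pieces of $L$, and let $p(L)$ be the total number of their prime factors. When a nonsplit link is written as an iterated connected sum of prime links, call a component {\bf shared} if at least two factors contribute to it. If $L$ is nonsplit and $p(L)\geq2$, let $m(L)$ be the least number of shared components in such an expression. Put $m(L)=1$ if $L$ is prime or an unlink. For any other link, $m(L)$ is the sum of $m$ over the pieces that are not unknots.

\begin{thm}\label{thm:links}
Let $L$ be a link that occurs. Then $\sum_n a_n(L)x^n$ lies in $\QQ(x,\sqrt{1-6x+x^2})$, and there is a constant $C_L>0$ with
$$a_n(L)\sim C_L\,(3+2\sqrt2)^n\,n^{\,p(L)+e(L)-2-m(L)/2}.$$
\end{thm}

For instance, three Hopf links can be summed to give three rings on a fourth ring, or a chain of four rings. The exponent of $n$ is $3/2$ for the first link and $1$ for the second. For knots there is an exact formula.

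\begin{thm}\label{thm:knots}
There are rational functions $\Phi_J(t)$, one for each prime knot $J$ and with no poles other than $\pm1$, with the following property. If the knot $K$ has $p\geq1$ prime factors, of which $p_J$ equal $J$, then
\begin{equation}\label{eq:product}
\sum_n a_n(K)x^{n-1}=\frac{d^{p-1}}{dx^{p-1}}\left(S'(x)\prod_J\frac{\Phi_J(S(x))^{p_J}}{p_J!}\right).
\end{equation}
If $K$ occurs, then, with $\lambda_J=(3+2\sqrt2)\,\Phi_J(\sqrt2-1)$,
\begin{equation}\label{eq:entropy}
a_n(K)\sim a_n(0_1)\prod_J\frac{(\lambda_Jn)^{p_J}}{p_J!}.
\end{equation}
For the trefoil $J=L(34512)$ we have $\Phi_J(t)=2t^4(1+t^2-t^3)/(1-t)^3$ and $\lambda_J=4-\frac32\sqrt2$.
\end{thm}

Thus there are $2$, $30$, and $294$ trefoils for $n=5,6,7$. With the $22$ and $90$ unknots, this accounts for all $4!$ cycles in $S_5$ and all $5!$ cycles in $S_6$.

Our third theorem concerns the number $d_{n,k}$ of $w\in S_n$ with $\delta(w)=2k$.

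\begin{thm}\label{thm:disc}
For every $k$, the series $\sum_n d_{n,k}x^n$ lies in $\QQ(x,G)$. Moreover, there are an algebraic number $\lambda=1.509\ldots$, a constant $\epsilon>0$, and an analytic function $\eta(y)=O(y^2)$ on $[0,\epsilon]$ such that
$$d_{n,k}=d_{n,0}\,\frac{(\lambda n)^k}{k!}\,\exp\bigl(n\eta(k/n)\bigr)\,\bigl(1+O(k/n)\bigr)$$
uniformly for $0\leq k\leq\epsilon n$. In particular $d_{n,k}\sim d_{n,0}(\lambda n)^k/k!$ whenever $k=o(\sqrt n)$.
\end{thm}

Formula~\eqref{eq:entropy} is the cycle diagram version of a prediction from polymer physics. The knot entropy conjecture of Orlandini, Tesi, Janse van Rensburg, and Whittington~\cite{OTJW} says that lattice polygons of length $n$ and knot type $K$ asymptotically outnumber unknotted ones by a factor $B_Kn^{p(K)}$. Baiesi, Orlandini, and Stella~\cite{BOS} found numerically that $B_K$ factors over the prime summands. Beaton et al.~\cite{Tube} proved the order of growth $n^{p(K)}$, up to constant factors, in the narrowest lattice tube that admits knots, where every prime summand is a two-bridge knot. We know of no earlier model in which the full asymptotic formula has been proved. Only knots with negative diagrams occur in our model, and we prove nothing about lattice polygons.

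The proofs rest on a decomposition of a permutation into pieces we call simple. Decompositions of this kind are standard~\cite{CE}. For a single cycle, ours amounts to the substitution decomposition of Albert and Atkinson~\cite{AA} applied to the cycle notation. The case with no simple pieces corresponds to the trees of~\cite{CM}, to the separable permutations in Berman and Tenner~\cite{BT}, and to the plabic forests of Moerman and Williams~\cite{MW}. We need two further facts. First, the link of a simple permutation is prime, which we deduce from a theorem of Ozawa~\cite{Oza}. Second, although infinitely many simple permutations can have the same link, they fall into finitely many periodic families.

Section~2 recalls the topology we use and sets up the decomposition. Section~3 proves the two facts about simple permutations, and Section~4 deduces the three theorems.

\section{Decompositions of links and permutations}

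Links are oriented and taken up to ambient isotopy. A link is {\bf prime} if it is nonsplit, is not the unknot, and is not a connected sum of two links both different from the unknot. We use the following classical facts; the last is due to Schubert for knots and to Hashizume~\cite{Has} for links.

\begin{thm}\label{thm:unique}
Every link is a split union of nonsplit links, which are unique up to order. A connected sum of nonsplit links is nonsplit. Every nonsplit link is an iterated connected sum of prime links, which are unique up to order, the unknot being the empty sum.
\end{thm}

Let $\chi(L)$ be the largest Euler characteristic of an oriented spanning surface for $L$ without closed components. The {\bf Seifert circles} of a diagram are obtained by smoothing every crossing compatibly with the orientation. A connected diagram is {\bf prime} if no simple closed curve meeting it transversally in two points has crossings on both sides. The first part of the next theorem is in Cromwell~\cite{Cro1}, and the second is due to Ozawa~\cite{Oza}.

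\begin{thm}\label{thm:positive}
Suppose $L$ has a diagram with $s$ Seifert circles and $X$ crossings, all of the same sign.
\begin{enumerate}
\item We have $\chi(L)=s-X$.
\item If the diagram is connected and prime and $L$ is not an unlink, then $L$ is prime.
\end{enumerate}
\end{thm}

Call the arc from $i$ to $w(i)$ {\bf upper} if $w(i)>i$ and {\bf lower} if $w(i)<i$. Upper arcs travel up and then right, and lower arcs travel down and then left. Hence all crossings of a cycle diagram are negative, and Theorem~\ref{thm:positive} applies.

To {\bf rotate} $w$ is to conjugate it by a power of $i\mapsto i+1\pmod n$. This permutes the rows and columns of the diagram cyclically. By~\cite{Cro2}, it preserves the link, along with the correspondence between cycles and components.

For $w\in S_n$ write $|w|=n$, and for $I\subseteq[1,n]$ put
$$\kappa(I)=\#\{i\in I: w(i)\notin I\}.$$
As many arcs enter $I$ as leave it, so $I$ and its complement have the same $\kappa$. We call $w$ {\bf connected} if $\kappa(I)\geq1$ for every nonempty proper interval $I$. We call $w$ {\bf simple} if $n\geq4$ and $\kappa(I)\geq2$ for every interval with $2\leq|I|\leq n-2$. Either definition could equally use cyclic intervals, so both properties survive rotation. A simple permutation has no fixed point and is therefore connected.

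Connected permutations are the stabilized-interval-free permutations of Callan~\cite{Cal}, and the following decomposition is well known; see also~\cite{ARW,CM2}.

\begin{proposition}\label{prop:split}
For each $w\in S_n$, there is a unique noncrossing partition of $[1,n]$ into invariant parts on each of which $w$ is connected. The link $L(w)$ is the split union of the links of the parts.
\end{proposition}

\begin{proof}
On a minimal invariant interval $[i,j]$, the permutation is connected. Its arcs there lie in the square $[i-\frac12,j+\frac12]^2$, which all other arcs avoid. Removing this interval and using induction gives the partition and the statement about links. The common refinement of two such partitions is noncrossing with invariant parts. Every noncrossing partition has a part that is an interval, so the refinement cannot subdivide a connected part. This gives uniqueness.
\end{proof}

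Now let $w\in S_n$ be connected, with $n\geq2$. Call $n$ its {\bf root} and $1,\ldots,n-1$ its {\bf leaves}. A {\bf block} is an interval $I$ of leaves with $\kappa(I)=1$. Single leaves are blocks, and so is the set of all leaves.

Let $\sigma$ be connected with $r$ leaves, and let $w_1,\ldots,w_r$ be connected of size at least $2$. The {\bf inflation} $\sigma[w_1,\ldots,w_r]$ is obtained by replacing each leaf $i$ of $\sigma$ by the leaves of $w_i$, in order, together with the arcs among them. The arc of $\sigma$ entering $i$ is spliced to the arc of $w_i$ leaving its root, and the arc of $w_i$ entering its root is spliced to the arc of $\sigma$ leaving $i$. Conversely, a partition of the leaves of a connected permutation into blocks expresses it as an inflation in exactly one way. One gets $\sigma$ by collapsing each block to a point, and $w_i$ by collapsing the complement of the $i$-th block.

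\begin{proposition}\label{prop:sum}
The inflation $\sigma[w_1,\ldots,w_r]$ is connected. Its link is obtained from $L(\sigma)$ by taking, for each $i$, the connected sum with $L(w_i)$ along the components through $i$ and through the root of $w_i$.
\end{proposition}

\begin{proof}
It suffices to inflate one leaf $i$, say to the interval $I$. Exactly one cycle $Z$ meets both $I$ and its complement. Suppose $I'$ is a nonempty proper invariant cyclic interval. Passing to the complement if necessary, we may assume it misses $Z$. Then $I'$ contains neither $I$ nor the complement of $I$, so $I'\cap I$ and $I'\setminus I$ are invariant cyclic intervals. One of them is nonempty, which contradicts the connectedness of $w_i$ or of $\sigma$.

Rotate so that $I=[1,j]$. The boundary of the square $[\frac12,j+\frac12]^2$ meets the diagram exactly twice, once on the top side and once on the right side. Closing up the inside part gives the diagram of $w_i$, and closing up the outside part gives the diagram of a rotation of $\sigma$, both up to planar isotopy.
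\end{proof}

For $r\geq2$, let $\gamma_r^{\pm}\in S_{r+1}$ be the cycle $i\mapsto i\pm1\pmod{r+1}$. Its link is the unknot.

\begin{proposition}\label{prop:tree}
Every connected $w$ with $|w|\geq3$ has a unique expression $\sigma[w_1,\ldots,w_r]$ in which either
\begin{itemize}
\item $\sigma$ is simple, or
\item $\sigma=\gamma_r^\pm$, and no $w_i$ is an inflation of the cycle $\gamma_2^\pm$ of the same sign.
\end{itemize}
\end{proposition}

\begin{proof}
Say two blocks $I$ and $I'$ overlap if they meet and neither contains the other. Counting arcs shows that $\kappa(I)+\kappa(I')$ is at least $\kappa(I\cap I')+\kappa(I\cup I')$ and at least $\kappa(I\setminus I')+\kappa(I'\setminus I)$. Since $w$ is connected, the intersection, union, and differences of overlapping blocks are blocks. With $n=|w|$, call $j\in[1,n-2]$ a break if $[1,j]$ and $[j+1,n-1]$ are both blocks.

Suppose there is no break. Two overlapping maximal proper blocks would cover all the leaves and produce a break. So the maximal proper blocks partition the leaves into at least three parts, and collapsing them gives a simple permutation.

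Conversely, suppose $w$ is an inflation of a simple $\sigma$, with blocks $B_1,\ldots,B_r$. Let $I$ be a proper block meeting two of them. The union of the $B_i$ that meet $I$ is a block, so $I$ meets all of them. Being proper, $I$ overlaps $B_1$ or $B_r$, say $B_1$. Then $(I\setminus B_1)\cup B_r=B_2\cup\cdots\cup B_r$ is a block, which is impossible as $r\geq3$. Hence the $B_i$ are the maximal proper blocks, and there is no break.

Now suppose there are breaks, and cut the leaves at all of them. Every union of consecutive parts is a block. In the permutation $\sigma$ obtained by collapsing the parts, every two cyclically consecutive points are therefore joined by exactly one arc, so $\sigma=\gamma_r^\pm$.

Finally, in any inflation $\gamma_r^\pm[w_1,\ldots,w_r]$, the $r-1$ cuts between blocks are breaks. Any further break is also a break of some $w_i$, and so expresses $w_i$ as an inflation of $\gamma_2^+$ or $\gamma_2^-$. If the sign agrees with that of $\gamma_r^\pm$, this cut is a break of $w$. If not, one of its two sides has $\kappa=2$. So the condition on the $w_i$ says exactly that we have cut at all the breaks.
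\end{proof}

Iterating, we obtain a bijection between connected permutations of size $n\geq2$ and rooted plane trees with $n-1$ leaves whose internal vertices are of two kinds. A {\bf simple vertex} with $r$ children is labelled by a simple permutation of size $r+1$. A {\bf sign vertex} has at least two children, is labelled $+$ or $-$, and has no child with the same sign. The tree consisting of one leaf corresponds to $21$.

\begin{example}
We have $245613=34512[231,21,21,21]$. The top vertex of its tree is simple, and the first child of that vertex has sign $+$. The link is a trefoil.
\end{example}

\section{Characterization of simple permutations}

We encode a derangement $w\in S_n$ by a word, using a form of the bijection of Foata and Zeilberger~\cite{FZ}. The curve $\max(x,y)=i+\frac12$ meets $h_i$ upper arcs and $h_i$ lower arcs, where $h_i=\kappa([1,i])$ is the {\bf height}. On each side of the diagonal, give these arcs {\bf levels} $1,\ldots,h_i$, with level $h_i$ nearest the diagonal.

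Consider the slice of the diagram between the curves for $i-1$ and $i$. An arc whose larger endpoint is $i$ runs to the diagonal, crossing in order all the arcs of higher level on its side. The number of arcs it crosses is the {\bf upper label} $\alpha$ or the {\bf lower label} $\beta$ of $i$, according to the side. An arc whose smaller endpoint is $i$ leaves the slice at the highest level. The $i$-th letter of the {\bf word} of $w$ is
$$\begin{array}{llll}
\lV&\text{if } i<w^{-1}(i),\ i<w(i),\qquad&\lU_\alpha&\text{if } w^{-1}(i)<i<w(i),\\
\lP_{\alpha\beta}&\text{if } i>w^{-1}(i),\ i>w(i),&\lD_\beta&\text{if } w(i)<i<w^{-1}(i).
\end{array}$$
The height goes up by one at each $\lV$ and down by one at each $\lP$. Building the diagram slice by slice shows that derangements are in bijection with the words that end at height $0$ and in which every label is less than the height before its letter.

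Let $X(w)$ be the sum of the labels, which is the number of crossings, and let $s(w)$ be the number of letters $\lV$. After the crossings are smoothed, every strand stays at its level. So there are $s(w)$ Seifert circles, each running from a $\lV$ to the $\lP$ that matches it when these letters are read as parentheses. A circle of level $j>1$ is surrounded by a unique circle of level $j-1$, its {\bf parent}. Every crossing joins a circle to its parent.

\begin{example}
The word of $34512$ is $\lV\lV\lU_1\lP_{11}\lP_{00}$, so $X=3$ and $s=2$.
\end{example}

The next formula is due to Cornwell and McNew~\cite{CM2}. We include a short proof.

\begin{proposition}\label{prop:euler}
For every permutation, $\delta(w)=\cyc(w)-\chi(L(w))$.
\end{proposition}

\begin{proof}
Deleting a fixed point changes neither side, so let $w$ be a derangement. Let $N$ count the nested pairs of arcs on the same side of the diagonal. Sum the identity
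$$w(i)-i=\#\{j>i:w(j)<w(i)\}-\#\{j<i:w(j)>w(i)\}$$
over all $i$ with $w(i)>i$. This shows that $\td(w)/2$ counts the inversions formed by an upper and a lower arc. Hence $\ell(w)=\td(w)/2+N$.

An arc with larger endpoint $i$ crosses or is nested in exactly $h_{i-1}-1$ arcs on its side that end later. So $X+N$ is the sum of $h_{i-1}-1$ over the letters $\lU$ and $\lD$, plus twice this sum over the letters $\lP$. Moving one of the two terms for each $\lP$ to the matching $\lV$ gives $X+N=\sum_ih_i-(n-s)$. Since $\sum_i h_i=\td(w)/2$, we find $\td(w)-\ell(w)=n+X-s$. Now apply Theorem~\ref{thm:positive}(1).
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $w$ be simple and put $b=1-\chi(L(w))$. The diagram of $w$ is connected, and
$$1\leq b\leq\delta(w),\qquad 2\leq s(w)\leq b+1,\qquad X(w)\leq2b.$$
\end{proposition}

\begin{proof}
We have $h_i\geq1$ for $0<i<n$, so there is only one circle of level $1$. Also $h_2=2$, so $s\geq2$. Let $\Sigma$ be any other circle, running from position $i$ to position $j$, so that $1<i<j<n$. The diagonal points on $\Sigma$ and its descendants are those indexed by $[i,j]$. The link can leave this family of circles only at a crossing of $\Sigma$ with its parent, and it does so once at each such crossing. As $\kappa([i,j])\geq2$, there are at least two of these crossings. So the diagram is connected and $X\geq2(s-1)$. The inequalities now follow from $b=X-s+1$ and $\delta(w)=b-1+\cyc(w)$.
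\end{proof}

\begin{thm}\label{thm:prime}
A permutation $w\in S_n$ is simple if and only if $L(w)$ is prime and $w(i)\not\equiv i\pm1\pmod n$ for all $i$.
\end{thm}

\begin{proof}
Let $w$ be simple. Two cyclically consecutive points joined by an arc would have $\kappa\leq1$, so the congruence condition holds. By Proposition~\ref{prop:bounds}, the diagram is connected and $\chi(L(w))\leq0$, so $L(w)$ is not an unlink. By Theorem~\ref{thm:positive}(2), it remains to show that the diagram is prime.

Suppose it is not. Then there is a polygonal disk $\Delta$ in the plane whose boundary avoids the points $(i,i)$, meets the diagram transversally in two points, and has crossings on both sides. Choose $\Delta$ so that $A=\{i:(i,i)\in\Delta\}$ is as small as possible.

On each side of $\partial\Delta$, the diagram consists of one open strand and possibly some closed components. A crossing either involves a closed component or is a self-crossing of the strand, so each side contains a closed directed loop. The function $x+y$ increases along upper arcs and decreases along lower ones, so its maximum and minimum on such a loop are attained at diagonal points. Therefore $2\leq|A|\leq n-2$. Since $\kappa(A)\leq1$, the set $A$ is not an interval. Choose $i<j<i'$ with $i,i'\in A$ and $j\notin A$.

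Let $H$ be a generic line of negative slope through $(j,j)$. It cuts $\Delta$ into smaller disks. Away from $(j,j)$, the diagram always crosses $H$ clockwise around $(j,j)$, because it travels up or right above the diagonal and down or left below it. The disk $\Delta$ is simply connected and misses $(j,j)$, so the clockwise angle $\theta$ around $(j,j)$, measured from $H$, has a continuous branch on $\Delta$. The integer $\lfloor\theta/\pi\rfloor$ is constant inside each smaller disk, and it increases by one whenever the diagram crosses $H$ within $\Delta$.

It follows that the closed components in $\Delta$ miss $H$, and that the open strand never returns to a smaller disk it has left. Take a smaller disk containing a crossing. Its boundary meets the diagram at most twice, hence exactly twice because the diagram is connected. It lies on one side of $H$, so it misses $(i,i)$ or $(i',i')$. This contradicts the choice of $\Delta$, so $L(w)$ is prime.

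Conversely, suppose $L(w)$ is prime and $w$ is not simple. Then $w$ is connected. By what we just proved, Proposition~\ref{prop:sum}, and Theorem~\ref{thm:unique}, its tree has exactly one simple vertex. It also has a sign vertex, so some sign vertex is adjacent to only one other internal vertex. All but one of the $r+1\geq3$ points of the corresponding cycle $\gamma_r^\pm$ are then points of $w$. Two of them are cyclically consecutive and joined by an arc.
\end{proof}

\begin{cor}\label{cor:structure}
The nonsplit pieces of $L(w)$ are the links of the connected parts of $w$. Their prime factors are the links $L(\sigma)$, where $\sigma$ runs over the labels of the simple vertices in the trees of the parts. Moreover $\delta(w)=\sum_\sigma\delta(\sigma)$.
\end{cor}

\begin{proof}
The first two statements follow from Propositions~\ref{prop:split} and~\ref{prop:sum} and Theorems~\ref{thm:unique} and~\ref{thm:prime}. By Theorem~\ref{thm:positive}(1), the number of components minus $\chi$ is additive under split unions and connected sums of links with negative diagrams. So the last statement follows from Proposition~\ref{prop:euler}.
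\end{proof}

The first statement was proved in~\cite{CM2}. Woo's theorem also follows, since being shallow and being an unlink are both equivalent to having no simple vertex.

We next describe the simple permutations with a given link. The slice of a letter $\lU_0$ or $\lD_0$ has no crossings and keeps every strand at its level. Deleting such a letter, or inserting one at positive height, therefore changes the diagram only by a planar isotopy. The {\bf core} of a simple permutation $\sigma$ is the derangement obtained by deleting all these letters from its word. It has the same link as $\sigma$, and we identify its cycles with those of $\sigma$.

\begin{proposition}\label{prop:rational}
\begin{enumerate}
\item A core whose link has $\chi=1-b$ has size at most $4b+2$. There are at most $C^b$ such cores, for an absolute constant $C$.
\item Fix a core and a sequence $Z_1,\ldots,Z_r$ of its cycles, with $r\geq0$ and repetitions allowed. For a simple $\sigma$ with this core, let $N(\sigma)$ count the sequences of leaves $i_1<\cdots<i_r$ with $i_j\in Z_j$. Then
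$$\sum_\sigma N(\sigma)\,t^{|\sigma|-1-r}$$
is a rational function with no poles other than $\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every letter of a core is a $\lV$, is a $\lP$, or has a positive label. By Proposition~\ref{prop:bounds}, there are at most $2s+X\leq4b+2$ letters, and their labels sum to at most $2b$. This proves (1).

For (2), insert arbitrary words in $\lU_0$ and $\lD_0$ into the gaps between consecutive letters of the core. The resulting permutation $w\in S_n$ has a prime link, so it is simple exactly when $w(i)\not\equiv i\pm1$ for all $i$. Now $w(i)=i+1$ means that letter $i$ is a $\lV$ or a $\lU$ and letter $i+1$ has upper label $0$. Also, $w(1)\neq n$ means that some letter $i<n$ has upper label $h_{i-1}-1$. The conditions for lower arcs are symmetric.

So the inserted words must alternate between $\lU_0$ and $\lD_0$. Given this, simplicity depends only on the first and last letters of each inserted word and on whether its length is $0$, $1$, or at least $2$. The simple permutations with our core thus form finitely many disjoint families
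$$z_0\,y_1^{k_1}z_1\cdots y_l^{k_l}z_l\qquad(k_1,\ldots,k_l\geq0),$$
where the $z_j$ are fixed words, each $y_j$ is $\lU_0\lD_0$ or $\lD_0\lU_0$, and different $y_j$ lie in different gaps.

Within one gap, all letters $\lU_0$ lie on one fixed cycle, and so do all letters $\lD_0$. Replace each letter but the last by the name of its cycle. Then $N(\sigma)$ counts occurrences of $Z_1\cdots Z_r$ as a subsequence. This number is an entry of a product of unitriangular matrices, one for each letter, so on each family it is a polynomial in $k_1,\ldots,k_l$. Summing a polynomial against $t^{2(k_1+\cdots+k_l)}$ gives a rational function whose denominator is a power of $1-t^2$.
\end{proof}

For a prime link $J$, we now define
$$\Phi_J(t)=\sum_{\sigma\text{ simple},\ L(\sigma)=J}t^{|\sigma|-1}.$$
It is a rational function with no poles other than $\pm1$. We also see that the question of which links occur reduces to a finite check.

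\begin{cor}
A link occurs if and only if each of its prime factors $J$ is the link of a permutation of size at most $6-4\chi(J)$.
\end{cor}

\begin{proof}
Necessity follows from Corollary~\ref{cor:structure} and Proposition~\ref{prop:rational}(1). Conversely, split unions are realized by Proposition~\ref{prop:split}, and connected sums along any components are realized by rotating and applying Proposition~\ref{prop:sum}.
\end{proof}

\begin{example}
The words $\lV\lV\lU_1(\lD_0\lU_0)^k\lD_0\lP_{01}\lP_{00}$ give an infinite family of simple permutations, beginning with $365214$. Each is a Hopf link.
\end{example}

The following computation supplies the explicit constants in our theorems.

\begin{proposition}\label{prop:small}
The link of a simple permutation with $\delta=2$ is the negative Hopf link or the negative trefoil, and
$$\Phi_{\mathrm{Hopf}}(t)=\frac{t^3(1+t^2)}{1-t^2},\qquad\Phi_{\mathrm{trefoil}}(t)=\frac{2t^4(1+t^2-t^3)}{(1-t)^3}.$$
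\end{proposition}

\begin{proof}
By Propositions~\ref{prop:euler} and~\ref{prop:bounds}, either $(s,X)=(2,2)$, or the link is a knot and $(s,X)$ is $(2,3)$ or $(3,4)$. Since $h_i\geq2$ for $2\leq i\leq n-2$, the Seifert circles are nested, so the diagram is a closed braid. For $s=2$ we get the Hopf link and the trefoil. For $s=3$, there are two outer crossings, between levels $1$ and $2$, and two inner crossings, between levels $2$ and $3$. The link is a knot exactly when these alternate around the middle circle, and then it is the trefoil. By Theorem~\ref{thm:prime}, we must count the words with these heights and diagrams such that
\begin{itemize}
\item[(a)] an upper label directly after $\lV$ or $\lU$ is positive, and a lower label directly after $\lV$ or $\lD$ is positive;
\item[(b)] the circle of level $1$ has a crossing on each side of the diagonal.
\end{itemize}
Below, $z,z_1,z_2,z_3$ denote words in the letters $\lU_\alpha$ and $\lD_\beta$.

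For $s=2$ the word is $\lV\lV z\lP\lP$. Let $y$ mark crossings. The words obeying (a) have total weight $y^2$ if $z$ is empty, and $2y^2(1+y)(1+2y)^{j-1}$ if $z$ has length $j\geq1$. Among these, a word with no lower crossing has $z$ equal to $\lU_1$ followed by factors $\lU_1$, $\lD_0\lU_0$, or $\lD_0\lU_1$. Subtracting these words and their mirror images in the diagonal leaves
$$t^3y^2\left(1+\frac{2(1+y)t}{1-(1+2y)t}-\frac{2t}{1-yt-(1+y)t^2}\right).$$
The coefficient of $y^2$ is the stated $\Phi_{\mathrm{Hopf}}$. The coefficient of $y^3$ is
\begin{equation}\label{eq:t1}
\frac{2t^4(1+t+t^2)}{(1-t)^2(1+t)}.
\end{equation}

For $s=3$ the word is $\lV\lV z_1\lV z_2\lP z_3\lP\lP$. Each positive label in $z_2\lP$ gives an inner crossing, preceded by an outer one if the label is $2$. Rule (a) already forces two positive labels there, so there are no others, and $z_2$ alternates between $\lU$ and $\lD$. Rule (a) also forces an outer crossing at the first letter of $z_1$ if $z_1$ is nonempty, and at the second $\lP$ if $z_3$ is nonempty.

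If $z_2$ has even length, the inner crossings are on opposite sides of the diagonal. On one side, chosen in two ways, an outer crossing must precede the inner one. It comes from a label $2$ if $z_1$ is empty, and from the first letter of $z_1$ otherwise. On the other side an outer crossing must follow the inner one, and it comes from the second $\lP$. The words $z_1$ and $z_3$ alternate and are determined by their lengths. This case contributes
\begin{equation}\label{eq:t2}
2t^5\cdot\frac{1+t^2}{1-t^2}\cdot\frac1{(1-t)^2}.
\end{equation}

If $z_2$ has odd length, the inner crossings are on the same side. An outer crossing lies between them, so the first $\lP$ has a label $2$. The remaining outer crossing is on the other side. It comes either from the first letter of $z_1$, with $z_3$ empty, or from the second $\lP$, with $z_1$ empty. This case contributes
\begin{equation}\label{eq:t3}
t^5\cdot\frac{2t}{1-t^2}\cdot\left(\frac t{1-t}+\frac1{1-t}\right).
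\end{equation}
The sum of \eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3} is the stated $\Phi_{\mathrm{trefoil}}$.
\end{proof}

\section{Proofs of Main Theorems}

Give each leaf of a tree the weight $x$ and each simple vertex labelled $\sigma$ a weight $z_\sigma$. Let $T$ be the generating function of all trees, and let $Q$ be that of the trees whose top vertex does not have sign $+$. Then $T-Q=Q^2/(1-Q)$, so $Q=T/(1+T)$ and $T-Q=T^2/(1+T)$. The same holds for the sign $-$. Splitting according to the top vertex gives
\begin{equation}\label{eq:tree}
g(T)=x+\sum_\sigma z_\sigma T^{|\sigma|-1},\qquad\text{where}\quad g(t)=\frac{t(1-t)}{1+t}.
\end{equation}
Call a tree {\bf plain} if it has no simple vertex. Plain trees are counted by the compositional inverse of $g$, which is $S(x)$. In particular,
$$S'=\frac1{g'(S)}=\frac{(1+S)^2}{1-2S-S^2}.$$

Put $\rho=3-2\sqrt2$ and $\tau=S(\rho)=\sqrt2-1$. On the disk $|x|\leq\rho$ we have $|S(x)|\leq\tau$, and $\rho$ is the only point there at which $S$ is singular or equals $\tau$. Near it, $\tau-S(x)\sim c\sqrt{1-x/\rho}$ with $c>0$. Suppose $F$ is a rational function whose only pole in $|t|\leq\tau$ is at $\tau$, where $F(t)\sim F_0(\tau-t)^{-\nu}$ with $\nu\geq1$. Singularity analysis~\cite[Chapter VI]{FS} gives
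\begin{equation}\label{eq:transfer}
[x^n]F(S(x))\sim\frac{F_0}{c^\nu\,\Gamma(\nu/2)}\,\rho^{-n}n^{\nu/2-1}.
\end{equation}

We begin with knots.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Set $z_\sigma=z_J$ if $L(\sigma)$ is a prime factor $J$ of $K$, and $z_\sigma=0$ otherwise. By Corollary~\ref{cor:structure}, the left side of \eqref{eq:product} is the coefficient of $\prod_Jz_J^{p_J}$ in $T$. Writing $T=S(y)$ turns \eqref{eq:tree} into
$$y=x+R(y),\qquad R(y)=\sum_Jz_J\Phi_J(S(y)).$$
Lagrange's expansion gives
$$T=S(x)+\sum_{j\geq1}\frac1{j!}\frac{d^{j-1}}{dx^{j-1}}\bigl(S'(x)R(x)^j\bigr).$$
Only the term $j=p$ contributes to our coefficient, and the multinomial theorem gives \eqref{eq:product}.

If $K$ occurs, then $\Phi_J(\tau)>0$ for each of its factors. Applying \eqref{eq:transfer} with $\nu=1$, both to $S'$ and to the expression being differentiated in \eqref{eq:product}, we get
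$$a_n(K)\sim n^{p-1}\,\bigl([x^{n+p-2}]S'(x)\bigr)\prod_J\frac{\Phi_J(\tau)^{p_J}}{p_J!}.$$
Since $[x^{n+p-2}]S'(x)\sim n\rho^{-p}a_n(0_1)$, this is \eqref{eq:entropy}. The statement about the trefoil follows from Proposition~\ref{prop:small}.
\end{proof}

A connected sum of links depends on the components along which it is taken, so we must retain more of the tree. We reduce it to a finite skeleton, in the spirit of Wright's enumeration of sparse graphs~\cite{Wri}.

\begin{proposition}\label{prop:nonsplit}
Let $L$ be a nonsplit link that occurs, with $p=p(L)\geq1$. Then $\sum_na_n(L)x^{n-1}=F(S(x))$ for some $F\in\QQ(t)$ with nonnegative Taylor coefficients. The only pole of $F$ in $|t|<1$ is at $\tau$, and it has order $2p-m(L)$.
\end{proposition}

\begin{proof}
The tree of a permutation with link $L$ has exactly $p$ simple vertices. Call a vertex essential if it is simple, or if at least two of the subtrees below it contain simple vertices. The essential vertices form a rooted plane tree with at most $2p-1$ vertices. The {\bf skeleton} is this tree together with the sign of each sign vertex and the following data at each simple vertex: the core of its label, and the cycle of that core to which each of its children in the skeleton is attached. By Proposition~\ref{prop:sum} the skeleton determines the link, and by Proposition~\ref{prop:rational}(1) only finitely many skeletons give $L$.

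Fix a skeleton of some tree. We count all trees with this skeleton, writing $t=S(x)$. A sequence of plain trees, none with a prescribed sign at the top, has generating function $1/(1-\frac t{1+t})=1+t$. So an essential sign vertex with $r$ children in the skeleton contributes the factor $(1+t)^{r+1}$, which accounts for its plain subtrees. A simple vertex with its plain subtrees contributes the series in Proposition~\ref{prop:rational}(2). All these factors are analytic for $|t|<1$ and positive at $\tau$.

Above each essential vertex is a possibly empty path of inessential sign vertices, leading to the next essential vertex or to the top of the tree. Each vertex on it has at least one plain subtree and contributes $E=(1+t)^2-1$. The signs alternate along the path and are constrained by any essential sign vertex at either end. Hence the path contributes one of
$$\frac{1+E}{1-E},\qquad\frac1{1-E},\qquad\frac1{1-E^2},\qquad\frac E{1-E^2}.$$
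As $1-E=1-2t-t^2$ and $1+E=(1+t)^2$, each of these has a simple pole at $\tau$ and no other pole in $|t|<1$. Thus a skeleton with $\nu$ vertices contributes a pole of order $\nu$. All the series have nonnegative coefficients, so the leading terms cannot cancel. It remains to show that the largest possible $\nu$ is $2p-m(L)$.

For a component $Z$ of $L$, let $f_Z\geq1$ be the number of simple vertices contributing to $Z$. Counting components gives $\sum_Z(f_Z-1)=p-1$. The vertices of the skeleton that contribute to $Z$ form a subtree. Each sign vertex lies in exactly one of these subtrees and has at least two children in it. So the subtree of $Z$ has at most $f_Z-1$ sign vertices. If $Z$ does not pass through the root of the permutation, the top vertex of its subtree is simple, and the bound improves to $f_Z-2$ when $f_Z\geq2$. The improvement applies to at least $m(L)-1$ components. Hence there are at most $p-m(L)$ sign vertices, and $\nu\leq2p-m(L)$.

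Equality is clear if $p=1$. Otherwise, take an expression for $L$ with $m(L)$ shared components, and let $Z_0$ be one of them. The incidence graph of factors and components is a tree, which we hang from $Z_0$. By Theorem~\ref{thm:unique} and Corollary~\ref{cor:structure}, each factor is the link of a simple permutation. Rotate this permutation so that its root lies on the component above it; each of its other cycles then contains a leaf. For each component $Z$ with factors directly below it, join those factors by a binary tree of sign vertices whose signs alternate with depth. If $Z\neq Z_0$, attach this binary tree at a leaf on $Z$ in the factor above. The result has link $L$ and attains all the bounds.
\end{proof}

Suppose permutations are given weights that are multiplicative over connected parts. Let $M(x)$ count all permutations by size, including the empty one, and let $C(x)$ count the connected ones. By Proposition~\ref{prop:split}, a nonempty permutation consists of the part containing $1$, with an arbitrary permutation inserted after each point of that part. Therefore
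\begin{equation}\label{eq:noncrossing}
M(x)=1+C(xM(x)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Lagrange inversion in \eqref{eq:noncrossing} gives $[x^n]M=\frac1{n+1}[x^n](1+C)^{n+1}$. Weight each connected permutation by a variable recording its link. If $L$ has nonsplit pieces $L_1,\ldots,L_e$, and the distinct ones have multiplicities $e_1,e_2,\ldots$, we obtain
\begin{equation}\label{eq:splitcount}
a_n(L)=\frac{n(n-1)\cdots(n-e+2)}{e_1!\,e_2!\cdots}\,[x^n]\prod_{j=1}^e\Bigl(\sum_ia_i(L_j)x^i\Bigr).
\end{equation}
An unknot contributes the factor $x+xS=S(1-S)$. Any other piece contributes $x=g(S)$ times the function in Proposition~\ref{prop:nonsplit}. So the product equals $F(S(x))$ for some $F\in\QQ(t)$. The field $\QQ(S)=\QQ(x,\sqrt{1-6x+x^2})$ is closed under $x\frac d{dx}$, which proves the first assertion.

If $L$ is not an unlink, $F$ has a pole of order $2p(L)-m(L)$ at $\tau$, and \eqref{eq:transfer} and \eqref{eq:splitcount} give the second assertion. If $L$ is an unlink, then $F(t)=t^e(1-t)^e$ and $F'(\tau)>0$. Applying \eqref{eq:transfer} to the derivative $F'(S)S'$ shows that $[x^n]F(S)$ is asymptotic to a positive multiple of $\rho^{-n}n^{-3/2}$. This gives the exponent $e-5/2$, as claimed.
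\end{proof}

Cornwell and McNew phrase their question for derangements. Theorem~\ref{thm:links} holds for these as well, with the factor $x+xS$ replaced by $xS$ in the proof.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let
$$\Phi(t,q)=\sum_{\sigma\text{ simple}}q^{\delta(\sigma)/2}t^{|\sigma|-1}=\sum_{k\geq1}\Phi_k(t)q^k.$$
By Propositions~\ref{prop:bounds} and~\ref{prop:rational}, each $\Phi_k$ is rational. It involves at most exponentially many cores as a function of $k$, each with at most $8k+1$ gaps. The alternating words that can fill a gap have generating function $(1+t)/(1-t)$. Hence $\Phi$ converges absolutely for $|t|\leq\frac12$ and small $|q|$.

Let $M(x,q)=\sum d_{n,k}x^nq^k$. Since $\delta$ is additive by Corollary~\ref{cor:structure}, we may use \eqref{eq:tree} with $z_\sigma=q^{\delta(\sigma)/2}$ and \eqref{eq:noncrossing} with $C=x(1+T)$. Put $u=xM$ and $t=T(u,q)$. The two equations become $u=g(t)-\Phi(t,q)$ and $M=1+u(1+t)$. Since $1/x=M/u$, we get
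\begin{equation}\label{eq:param}
\begin{aligned}
1/x&=\psi(t,q),&\psi(t,q)&=1+t+\frac1{g(t)-\Phi(t,q)},\\
M&=W(t,q),&W(t,q)&=1+(1+t)\bigl(g(t)-\Phi(t,q)\bigr).
\end{aligned}
\end{equation}

Write $t=\sum_kt_k(x)q^k$. For $k\geq1$, comparing coefficients of $q^k$ in the first equation shows that $t_k\,\psi_t(t_0,0)$ lies in $\QQ(t_0)[t_1,\ldots,t_{k-1}]$. By induction every $t_k$ lies in $\QQ(t_0)$, and so does every coefficient $[q^k]M$. Finally $G=1+xG(1+t_0)$, so $t_0\in\QQ(x,G)$. This proves the first assertion.

For the asymptotics, note that $t\psi(t,q)$ is analytic for $|t|<\frac12$ and small $|q|$. Lagrange inversion in \eqref{eq:param} gives
$$\sum_kd_{n,k}q^k=\frac1{2\pi in}\oint W_t(t,q)\,\psi(t,q)^n\,dt.$$
The series $t\psi(t,0)=t+t^2+(1+t)/(1-t)$ has positive coefficients. The derivative $\psi_t(t,0)$ vanishes at the root $\xi=0.3939\ldots$ of $t^4-2t^3+2t^2+2t-1$. So $\xi$ is a nondegenerate saddle point, and it is the unique maximum of $|\psi(t,0)|$ on the circle $|t|=\xi$. Also $W_t(\xi,0)=1-2\xi\neq0$.

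For small complex $q$ the saddle moves analytically to a point $\xi(q)$, and these properties persist on the circle through $\xi(q)$. Put $\mu(q)=\psi(\xi(q),q)$. The saddle point method~\cite[Chapter VIII]{FS} gives, uniformly on a disk around $q=0$,
\begin{equation}\label{eq:quasi}
\sum_kd_{n,k}q^k=B(q)\,\mu(q)^n\,n^{-3/2}\bigl(1+O(1/n)\bigr),
\end{equation}
where $B$ is analytic and nonvanishing. The function $f(q)=\log(\mu(q)/\mu(0))$ has real Taylor coefficients, and
$$\lambda:=f'(0)=\frac{\psi_q(\xi,0)}{\psi(\xi,0)}=\frac{\Phi_1(\xi)}{g(\xi)^2\,\psi(\xi,0)}.$$
Proposition~\ref{prop:small} gives $\Phi_1=\Phi_{\mathrm{Hopf}}+\Phi_{\mathrm{trefoil}}$, so $\lambda=1.509\ldots$.

The case $k=0$ is trivial, so let $1\leq k\leq\epsilon n$ and put $y=k/n$. For small $\epsilon$, the equation $rf'(r)=y$ has an analytic solution $r=y/\lambda+O(y^2)$. We apply Cauchy's formula to \eqref{eq:quasi} on the circle $q=re^{i\theta}$, $|\theta|\leq\pi$. Expanding $f$ in its Taylor series gives
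$$n\bigl(f(re^{i\theta})-f(r)\bigr)-ik\theta=k(e^{i\theta}-1-i\theta)+O(kr\theta^2).$$
If $\epsilon$ is small enough, the real part of this is at most $-k\theta^2/10$. We also have $B(q)/B(0)=1+O(r)$ and $1/n=O(r)$. Therefore
\begin{align*}
\frac{d_{n,k}}{d_{n,0}}\,r^ke^{-nf(r)}
&=\frac1{2\pi}\int_{-\pi}^\pi e^{k(e^{i\theta}-1-i\theta)}\,d\theta+O\left(\int_{-\pi}^\pi r(1+k\theta^2)e^{-k\theta^2/10}\,d\theta\right)\\
&=\frac{e^{-k}k^k}{k!}+O\bigl(rk^{-1/2}\bigr)=\frac{e^{-k}k^k}{k!}\bigl(1+O(r)\bigr).
\end{align*}
This is the stated formula with
$$\eta(y)=f(r)-y+y\log\bigl(f'(r)/\lambda\bigr),$$
which is analytic and $O(y^2)$.
\end{proof}

\begin{example}
At $q=0$, equation \eqref{eq:param} gives $G=1+t-t^2$, where $t=x+3x^2+12x^3+\cdots$ is defined by $x=t(1-t)/\bigl((1+t)(1+t-t^2)\bigr)$. This parametrizes the cubic in the introduction. The coefficient of $q$ is
$$\sum_nd_{n,1}x^n=\frac{t(1-t^2)(1+t-t^2)\,\Phi_1(t)}{1-2t-2t^2+2t^3-t^4}=x^4+17x^5+197x^6+\cdots.$$
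Together with the $23$ shallow permutations in $S_4$ and the $103$ in $S_5$, this accounts for all elements of those two groups.
\end{example}

\end{document}
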